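\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\Li}{\operatorname{Li}_2}
\newcommand{\mm}{\mathcal M}
\newcommand{\dd}{\mathcal D}
\newcommand{\qq}{\mathfrak q}

\begin{document}

\title{Families of genus three curves with constant Ceresa class}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We classify the subvarieties of the moduli space of genus three curves along which the Ceresa normal function is torsion or locally constant. Outside the hyperelliptic locus, Deng's surface and the pencils of Picard curves there are at most seven, all of them curves. We give equations for three of these, which are new. Each of the other four candidates is determined by an explicit degeneration to four lines. The proof combines the local decomposition of the height of the Ceresa cycle with the differential equation for the Ceresa potential.
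\end{abstract}

\maketitle

\section{Introduction}

\subsection{Motivation and background}
Let $C$ be a smooth complex projective curve of genus three. The Ceresa cycle $C-C^-$ in its jacobian has a primitive Abel-Jacobi class, and these classes form a normal function $\nu$ on the moduli space $\mm_3$. The intermediate jacobians form a flat bundle of real tori, so one can ask along which subvarieties $\nu$ is \emph{locally constant}. These include all subvarieties on which $\nu$ is torsion. They are also the source of the exceptional set in the height inequality of Gao and Zhang \cite{gz}.

The function $\nu$ vanishes on the hyperelliptic locus. Laga and Shnidman \cite{ls} showed that it is torsion on infinitely many pencils of Picard curves. Kerr and Tayou \cite{kt} proved that only finitely many positive-dimensional components of the torsion locus have generic Mumford-Tate group. Deng \cite{deng} recently found such a component of dimension two, and raised the problem of finding the others.

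\subsection{Aim of this paper}
We show that these subvarieties can be listed. The main difficulty lies with those of dimension one, where sporadic examples appear. The list is exhaustive, but for four of its members we prove only uniqueness and leave existence open.

\subsection{Main result}
\emph{Deng's surface} $\dd\subset\mm_3$ is the closure of the set of smooth quartics $\sum_{k=1}^4c_kL_k^4=0$, where the $L_k$ are linear forms with $\sum L_k=0$ and $\sum c_k^{-1}=0$. By \cite[Theorem~1.1 and Corollary~1.2]{deng}, $\nu$ is torsion on $\dd$. A \emph{Picard pencil} is the curve in $\mm_3$ formed by the quartics $y^3l(x,z)=f(x,z)$, where the binary quartic $f$ is fixed and the linear form $l$ varies.

Let $Z_1$ and $Z_2$ be the curves formed by the quartics
\begin{equation}\label{ciani}
x^4+y^4+z^4+2\alpha y^2z^2+2\beta x^2z^2+2\gamma x^2y^2=0,\qquad
\alpha^2+\beta^2+\gamma^2-2\alpha\beta\gamma=5,
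\end{equation}
for which $1-\alpha^2$, $1-\beta^2$, $1-\gamma^2$ are, for some $e\neq0$, the roots of
\[
u^3-eu^2+2eu+\tfrac14e^2\quad(\text{for }Z_1),\qquad u^3+eu-e\quad(\text{for }Z_2).
\]
Let $Z_3$ be the curve formed by the smooth quartics
\begin{multline}\label{octa}
9\bigl(z^2+(y-tx)^2\bigr)^2+24z\,(tx^3+x^2y-t^3xy^2-t^2y^3)\\
+4\,(x^4+4t^3x^3y+6t^2x^2y^2+4txy^3+t^4y^4)=0 .
\end{multline}
The \emph{quadrilateral} is the point of $\overline\mm_3$ given by four lines in general position.

\begin{mainthm}\label{main}
Let $Z\subset\mm_3$ be an irreducible closed subvariety of positive dimension, not contained in the hyperelliptic locus, along which $\nu$ is locally constant. Then one of the following holds:
\begin{enumerate}
\item[(a)] $Z$ is contained in $\dd$;
\item[(b)] $Z$ is a Picard pencil;
\item[(c)] $Z$ is one of $Z_1$, $Z_2$, $Z_3$;
\item[(d)] $Z$ is a curve having, at the quadrilateral, one of the four branches in rows $5$ and $6$ of Proposition~\ref{table}. There are at most four such curves.
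\end{enumerate}
Conversely, $\nu$ is locally constant along every Picard pencil, and torsion on $Z_1$, $Z_2$ and $Z_3$.
\end{mainthm}

We expect that case (d) does occur, but we do not prove this.

\subsection{The torsion locus}
Theorem~\ref{main} has the following consequences.

\begin{mainthm}\label{torsion}
\begin{enumerate}
\item The positive-dimensional components of the torsion locus of $\nu$ are the hyperelliptic locus, $\dd$, the torsion Picard pencils not contained in $\dd$, the curves $Z_1,Z_2,Z_3$, and at most four further curves.
\item A positive-dimensional irreducible closed subvariety along which $\nu$ is locally constant but not torsion is a Picard pencil.
\item A smooth plane quartic that cannot be defined over $\overline{\mathbb Q}$, and whose Ceresa cycle is torsion in the Chow group, lies on one of the components in \textup{(1)}.
\end{enumerate}
\end{mainthm}

\subsection{Structure of the paper}
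Section~\ref{heights} writes the height of the Ceresa cycle as a sum of local terms, of which only those at the quadrilateral can be negative. Section~\ref{potential} studies the Ceresa potential near the boundary. Section~\ref{avoid} treats the families that miss the quadrilateral, and Section~\ref{sporadic} treats $Z_1,Z_2,Z_3$. Sections~\ref{expansion} and~\ref{branches} determine the possible branches at the quadrilateral. Section~\ref{proofs} proves the two theorems.

\section{Heights and local invariants}\label{heights}

A \emph{family} is a non-isotrivial stable curve $X\to B$ of genus three over a smooth projective curve, whose general fiber is a smooth plane quartic. We call it \emph{$\nu$-constant} if $\nu$ is locally constant along it. We make finite base changes freely. Let $E$ be the Hodge bundle, $V$ its dual, $L=\det E$ and $d=\deg L>0$.

\subsection{Dual graphs}
Each edge $e$ of the dual graph of a fiber has a length $\ell_e$, the thickness of its node. Let $\delta_1$ be the total length of the bridges and $\delta_0$ that of the other edges. Write Zhang's invariant $\lambda$ of the graph \cite{zhang} as
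\[ 28\lambda=3\delta_0+8\delta_1+s. \]
The \emph{slope} $s$ is unchanged by contracting bridges, and is continuous as lengths tend to zero \cite{djs}.

A bridgeless stable graph of genus three is either the complete graph $K_4$, which belongs to the quadrilateral, or a contraction of the \emph{ladder}. The ladder consists of two double edges, of lengths $a_1,a_2$ and $b_1,b_2$, joined into a ring by edges of lengths $c_1\le c_2$. By Cinkir's formulas \cite{cinkir} it has
\begin{equation}\label{ladder}
s=\frac{4c_1c_2+R(c_1+c_2)}{c_1+c_2+R},\qquad R=\frac{a_1a_2}{a_1+a_2}+\frac{b_1b_2}{b_1+b_2}.
\end{equation}
For $K_4$ put $\rho_e=1/\ell_e$. For each of the three pairs $\pi=\{e,\bar e\}$ of opposite edges put $\sigma_\pi=\rho_e+\rho_{\bar e}$. Let $T$ be the sum of $\prod\rho_e$ over the sixteen spanning trees. Then, again by \cite{cinkir},
\begin{equation}\label{k4}
s=(\sigma_1\sigma_2+\sigma_1\sigma_3+\sigma_2\sigma_3)/T .
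\end{equation}

\subsection{The sum formula}
At a point of $B$, let $h$ be the intersection multiplicity with the closure $\overline H$ of the hyperelliptic locus, and put
\[ \varepsilon=28h+\delta_0+12\delta_1-9s . \]
Up to a factor, these are the local terms studied by Yamaki \cite{yamaki} and de Jong \cite{dj}.

\begin{prop}\label{sum}
A family is $\nu$-constant if and only if $\sum\varepsilon=0$.
\end{prop}

\begin{proof}
By Zhang \cite{zhang} and de Jong and Shokrieh \cite{djs}, the height $28(d-\sum\lambda)$ of the Ceresa cycle is the integral over $B$ of the curvature of the Hain-Reed line bundle. It vanishes if and only if $\nu$ is locally constant. The class of $\overline H$ \cite{hm} gives
\begin{equation}\label{nine}
9d=\textstyle\sum(h+\delta_0+3\delta_1).
\end{equation}
So the height equals $\frac19\sum\varepsilon$.
\end{proof}

A fiber has \emph{type I} if it is a line and a smooth cubic whose three nodes have the same thickness $a$. In that case we put $b=0$. It has \emph{type II} if it consists of a smooth conic and two lines, where the lines meet the conic with thicknesses $a,a$ and $b,b$, and meet each other with thickness $a+b$.

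\begin{lem}\label{positive}
At a singular or hyperelliptic fiber other than the quadrilateral we have $\varepsilon\ge0$, with equality exactly for types I and II.
\end{lem}

\begin{proof}
Two curves of genus one meeting in two points lie in $\overline H$. So a local equation of $\overline H$ lies in the ideal of the parameters of the nodes $c_1,c_2$, and $h\ge c_1$. By \eqref{ladder} we have $s=2c_1+xy/(x+y)$ with $x=c_2-c_1$ and $y=2c_1+R$. Now $9xy/(x+y)\le x+4y$, with equality only if $x=2y$, and $4R\le a_1+a_2+b_1+b_2$. Hence $9s\le\delta_0+24c_1$ and $\varepsilon\ge4h+12\delta_1$. Equality $\varepsilon=0$ means that $h=\delta_1=c_1=0$, $a_1=a_2$, $b_1=b_2$ and $c_2=a_1+b_1$.
\end{proof}

\section{The Ceresa potential}\label{potential}

\subsection{The differential equation}
A nodal plane quartic has a canonical equation $F\in\Sym^4E\otimes L^{-1}$. It is normalized so that the Poincar\'e residue sends each linear form to the differential that it represents. We also write $F$ for its polarization.

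Take a normalized basis $\eta_1,\eta_2,\eta_3$ of differentials, and let $\tau\in\Sym^2V$ be $2\pi i$ times the period matrix. This is a local coordinate on the non-hyperelliptic locus. Let $\tilde\nu$ be a holomorphic lift of $\nu$ to the underlying variation of weight $-1$, and let $c$ be a flat section. The following theorem is due to Hain \cite{hain}, building on Collino and Pirola \cite{cp} and on \cite{cfg}. In this form it is \cite[Proposition~3.5]{deng}.

\begin{thm}
A fixed non-zero constant multiple $\Phi$ of $\langle\tilde\nu-c,\eta_1\wedge\eta_2\wedge\eta_3\rangle$ satisfies
\begin{equation}\label{pde}
\partial_{x^2}^2\Phi=F(x)\qquad\text{for all }x\in V .
\end{equation}
\end{thm}

Changing $c$ changes $\Phi$ by a linear combination of minors of $\tau$. The highest weight vectors among polynomials in $\tau$ are the products of leading principal minors. So the minors span all polynomial solutions of the homogeneous equation. By duality, every constant coefficient operator of order four lies in the ideal generated by the $\partial^2_{x^2}$.

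For a $\nu$-constant family we take for $c$ the unique real flat section with $\tilde\nu-c\in F^0$ along the family. By Griffiths transversality, $\Phi$ and $d\Phi$ then vanish along the family. So the Hessian $W$ of $\Phi$ is a well-defined holomorphic bilinear form on $\Sym^2V$ with values in $L^{-1}$, and its kernel contains the tangent direction of the family.

Let $[\ ,\ ,\ ]$ be the symmetric trilinear form with $[x^2,y^2,z^2]=\det(x,y,z)^2$. By \eqref{pde},
\[
W(u,u')=F(uu')+[Q,u,u']\qquad\text{for a unique } Q\in\Sym^2V\otimes L .
\]
We view $Q$ as a bilinear form on $E$. It satisfies
\begin{equation}\label{Q}
W(x^2,yy')-W(xy,xy')=-3[Q,xy,xy']=\tfrac32\,Q(x\wedge y,x\wedge y').
\end{equation}
If $N$ has rank three, then $[Q,N,\cdot]=0$ implies $Q=0$. If $N=xy$ has rank two and $U=\langle x,y\rangle$, then $[Q,N,UV]=0$ implies $Q\in\Sym^2U$.

\subsection{Behavior at the boundary}
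Consider a nodal quartic fiber of a $\nu$-constant family, at $t=0$. Choose the $a$-cycles so that their span contains the vanishing cycles. Let $p_e\in V$ be the residue at the node $e$, and put $N=\sum\ell_ep_e^2$.

The map $\Sym^2H^0(\omega)\to H^0(\omega^2)$ is bijective. So the $p_e^2$ are independent, and if we write $\tau=\sum\tau_ep_e^2+\tau'$ with $\tau'$ in a fixed complement, then $q_e=e^{\tau_e}$ and $\tau'$ are coordinates on the Kuranishi space. The form $F$ is holomorphic in these coordinates. The tangent vector $v=t\,d\tau/dt$ is holomorphic, with $v(0)=N$.

\begin{lem}\label{extends}
If the fiber has type I or II or is the quadrilateral, then $W$ is holomorphic on the Kuranishi space. At the origin, $W(N,\cdot)=0$.
\end{lem}

\begin{proof}
By the uniqueness of $c$, the function $\Phi$ is invariant under translation by $2\pi iN$. Hence so is $\Phi(\tau+2\pi ip_e^2)-\Phi(\tau)$, which is a combination of minors. It therefore has no cubic term, and its Hessian is $2\pi iW_e$ with $W_e=[Q_e,\cdot,\cdot]$ and $W_e(N,\cdot)=0$. The form $W^0=W-\sum\tau_eW_e$ is single valued. Its second derivatives are derivatives of $F$, so it contains no negative powers of the $q_e$.

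It remains to show that $Q_e=0$. This is clear if $N$ has rank three. In type I, let $U\subset V$ be the plane of the line component and take $r\notin U$. Then $Q_e\in\Sym^2U$, and we may take $rV$ as the complement. On $\Sym^2U$ consider the bilinear form $\beta=\partial_{r^2}W^0$ at the origin. The symmetry of third derivatives gives $\beta(p_e^2,u)=[Q_e,r^2,u]$, so $\beta(\cdot,N)=0$. As $F|_U$ vanishes where all $q_e$ do, we also have $\beta(x^2,x^2)=0$ for $x\in U$. So $\beta$ is a multiple of the non-degenerate discriminant form. Thus $\beta=0$ and $Q_e=0$.
\end{proof}

In types I and II, let $z_i$ be an equation of the $i$-th line and let $N_i$ be the sum of the $p_e^2$ over its three nodes. Then $N=aN_1+bN_2$. In type I we put $N_2=0$ and let $z_2$ be any linear form independent of $z_1$.

\begin{lem}\label{cong}
Along the family, near a fiber of type I or II, the following hold.
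\begin{enumerate}
\item[(i)] $F\in(z_1,t^a)(z_2,t^b)$.
\item[(ii)] $Q(z_1,\cdot)$, $Q(z_2,\cdot)$, $Q(z_1,z_2)$ are divisible by $t^a$, $t^b$, $t^{a+b}$ respectively.
\item[(iii)] $W(N_1,\cdot)$, $W(N_2,\cdot)$, $W(N_1,N_2)$ are divisible by $t^a$, $t^b$, $t^{a+b}$ respectively.
\end{enumerate}
\end{lem}

\begin{proof}
Let $U_i=\ker z_i$, and let $\qq_i$ be the ideal generated by the three $q_e$ of the $i$-th line. The ideals $\qq_1$, $\qq_2$, $\qq_1\cap\qq_2$ pull back into $(t^a)$, $(t^b)$, $(t^{a+b})$. So it suffices to show that $F|_{U_i}$, $Q(z_i,\cdot)$ and $W(N_i,\cdot)$ vanish modulo $\qq_i$.

The first vanishes because the line persists modulo $\qq_i$. For $u\in\Sym^2U_i$, the operator $\partial_u$ is a combination of the three $q_e\partial/\partial q_e$. So all derivatives of $W(u,\cdot)$ lie in $\qq_i$, and $W(u,\cdot)$ is constant modulo $\qq_i$. By \eqref{Q} the same holds for $Q(z_i,\cdot)$. It remains to compute at the origin.

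In type I, the three $p_e$ sum to zero after a choice of signs, so $N_1$ is apolar to the binary cubic vanishing at them. Hence $F(N_1u)=0$ for $u\in U_1V$, and $W(N,\cdot)=0$ gives $Q\in\Sym^2U_1$.

In type II we may take $F=z_1z_2(z_3^2-z_1^2-z_2^2+\kappa z_1z_2)$. In the dual basis, $N_1$ and $N_2$ are the same multiple of $e_2^2+3e_3^2$ and $e_1^2+3e_3^2$. The tensor $Q=-\frac\kappa6e_3^2$ solves both equations $W(N_i,\cdot)=0$. As $N$ has rank three, it is the only solution of $W(N,\cdot)=0$.
\end{proof}

\section{Families that avoid the quadrilateral}\label{avoid}

\begin{prop}\label{noquad}
A $\nu$-constant family in which no fiber is the quadrilateral maps into $\dd$ or onto a Picard pencil.
\end{prop}

The proof takes up this section. By Proposition~\ref{sum} and Lemma~\ref{positive}, all fibers are plane quartics and the singular ones have type I or II. Then \eqref{nine} gives
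\begin{equation}\label{three}
\textstyle\sum(a+b)=3d .
\end{equation}
We say that a section has \emph{weight} $k$ if it is twisted by a line bundle of degree $kd$. By \eqref{three}, a scalar of weight less than three that has order at least $a+b$ at each singular fiber is zero. This applies to $\det Q$, which has weight one. So $Q$ has generic rank at most two.

\begin{lem}\label{negative}
Every line subbundle $p\subset V$ has negative degree.
\end{lem}

\begin{proof}
If $F(p)\ne0$, then $-4\deg p\ge d$. Otherwise $p$ is a section of $X\to B$, and $-\deg p$ is the degree of $\omega_{X/B}$ on it. This is positive by Arakelov \cite{ar}.
\end{proof}

\subsection{Rank two}
The adjugate of $Q$ is $l^2$ for a section $l=\sum l_iz_i$ of $E$. Let $o$ be its order at a given point and $n$ its total number of zeros. By (ii), $l_1^2$ is divisible by $t^b$, $l_2^2$ by $t^a$, and every other $l_il_j$ by $t^{a+b}$. If $2o<a+b$, it follows, after possibly exchanging the two lines, that $l$ is proportional to $z_1$ modulo $t^{a+b-2o}$ and that $a+b-2o\le a$. By (i), the restriction of $F$ to the line $l=0$ has order at least $a+b-2o$.

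Let $G$ be the rank two quotient of $E$ by the saturation of $l$. It has degree $d-n$, and we have found a line subsheaf of $\Sym^4G$ of degree at least $4d-2n$. So $G$ has a line subbundle of degree at least $d-n/2\ge\deg G$. This contradicts Lemma~\ref{negative}.

\subsection{Rank one}
Write $Q=p^2$, with $p$ a section of $V$ of weight $\frac12$. For a local section $u$ of $V$ of order $o(u)$, put
\[ j_1(u)=\min(a,\ord z_1(u)-o(u)),\qquad j_2(u)=\min(b,\ord z_2(u)-o(u)). \]
By (i),
\begin{equation}\label{order}
\ord F(u_1u_2u_3u_4)\ge\textstyle\sum_k o(u_k)+\min_{k\ne k'}\bigl(j_1(u_k)+j_2(u_{k'})\bigr).
\end{equation}
If $u^2$ satisfies (ii), then $j_1$, $j_2$, $j_1+j_2$ are at least $a-2o$, $b-2o$, $a+b-2o$.

It follows that $F(p^4)$, of weight one, is zero. Let $P=F(p^2\,\cdot)$ be the polar conic. By \eqref{order}, $P_{22},P_{23}$ are divisible by $t^a$, $P_{11},P_{13}$ by $t^b$, and $P_{33}$ by $t^{a+b}$. So $\det P$, of weight two, is zero, and $p$ is a flex. The adjugate of $P$ is then $r^2$, where $r$ has weight one, $r^2$ satisfies (ii), and $o(r)\ge2o(p)$. On the general fiber, $p$ and $r$ span the tangent line at $p$.

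By \eqref{order} the scalar $F(pr^3)$, of weight $\frac52$, is zero. Hence $F(r^4)\neq0$, since the tangent line is not a component. This scalar has weight three and order at least $a+b+2o(r)$. By \eqref{three} we conclude that $r$ and $p$ vanish nowhere.

Next, $p$ never passes through a node. In type I write $F=z_1g+t^ag'$, where $g'$ is non-zero at the nodes. As $t^a$ divides $z_1(p)$, the value $F(p^4)$ would have order exactly $a$. In type II substitute $z_1=t^ax$, $z_2=t^by$, $z_3=1$. Then $t^{-a-b}F$ reduces to a smooth conic, because the node has thickness $a+b$. The point $p$ would reduce to a flex of this conic.

So on every fiber $P$ is a pair of distinct lines, one of which misses $p$. This splits $V=\langle p\rangle\oplus V'$ with $\deg V'=-d/2$, and
\[ F=y^3z+yzf_2+f_4 , \]
where $z,f_2,f_4$ are forms on $V'$ and $f_2$ has weight $-1$. If $f_2\ne0$, the dual of $V'$ has a line subbundle of degree at least $d/2$, against Lemma~\ref{negative}. So the fibers are Picard curves.

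\subsection{Rank zero}
Now $W$ is the catalecticant of $F$. Its kernel contains no square $x^2$, since $F$ would be singular at $x$.

Suppose that $W$ has generic rank five. Let its kernel, generated by $v$, have degree $-n$. The adjugate of $W$ is $\theta\,v\otimes v$, where $\theta$ has $3d-2n$ zeros. In type I, let $j\le a$ be maximal such that $v$ is proportional to $N_1$ modulo $t^j$. Then $\ord\theta\ge a-j$ by (iii). In type II put $j=0$. In a basis beginning with $N_1,N_2$, the $(1,2)$ cofactor of $W$ is divisible by $t^{a+b}$, so $\ord\theta\ge a+b$. By \eqref{three} we get $\sum j\ge2n$.

The scalar $\det v$ has degree $3n-2d<2n$ and order at least $j$, so it is zero. Hence $v=pr$ for line subbundles of degrees $-n_p$ and $-n_r$ with $n_p+n_r=n$. On the general fiber $F=f(x,z)+g(y,z)$, with $p=\partial_y$ and $r=\partial_x$.

The scalars $F(p^4)$ and $F(r^4)$ have degrees adding up to $4n-2d$, and each has order at least $j$. So one of them, say $F(p^4)$, is zero. The other is non-zero, since $z$ does not divide $F$. Thus $4n_r-d\ge2n$, that is, $n_r\ge n_p+d/2$. The binary cubic $\partial_yg$ on $V/r$ has a discriminant of degree $2d-6n_r+4n_p<0$. So it has a double root, which is not $z=0$ because the general fiber is smooth at $p$. Therefore $\partial_yg$ is $z$ times a square, and the fibers are Picard curves.

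Suppose finally that $W$ has rank at most four. Choose coordinates with $N_1=\partial_x\partial_y$. Modulo $t^a$, each monomial of $F$ involves only one of $x,y$, to a power at most three. Each term of the cubic invariant $I_3$ has total degree four in $x$ and in $y$, so $t^a$ divides $I_3$. Likewise $t^b$ divides $I_3$. As $I_3$ has weight one and $\sum\max(a,b)>d$, we get $I_3=0$.

The general fiber is apolar to a pencil of conics without a double line. The apolarity lemma leaves four cases.
\begin{itemize}
\item For four distinct base points, $F=\sum c_kL_k^4$ with $\sum L_k=0$. Here $I_3=0$ means $\sum c_k^{-1}=0$.
\item For one double base point, $F=x^3y+L_1^4+L_2^4$. Here $I_3=0$ means $y\in\langle L_1,L_2\rangle$, so $F$ is a Picard curve.
\item For a triple base point, $F=x^2(2xz+3y^2)+L_1^4$ with $x,y,L_1$ independent. Here $I_3\ne0$.
\item For a fixed line, $F=x^4+f(y,z)$. Here $I_3=0$ leaves a single curve.
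\end{itemize}
So the family maps into $\dd$ or consists of Picard curves.

\subsection{Picard curves}
In a family of Picard curves the automorphism of order three extends to every fiber. So every fiber has an equation $y^3l=f$. As the fibers are nodal, $f$ always has distinct roots. Its $j$-invariant is therefore regular on $B$, and hence constant. This proves Proposition~\ref{noquad}.

\section{Three sporadic curves}\label{sporadic}

\begin{prop}\label{examples}
The function $\nu$ is locally constant along the Picard pencils and along $Z_1,Z_2,Z_3$.
\end{prop}

\begin{proof}
We apply Proposition~\ref{sum}. The singular fibers of a Picard pencil occur where $l$ divides $f$, and they have type I. For the quadrilateral we list lengths by opposite pairs. By \eqref{k4}, $\varepsilon=0$ for $(1,1;2,2;2,2)$ and for $(2,2;1,1;1,1)$, while $\varepsilon=-\frac34$ if all lengths are one.

The quartic \eqref{ciani} is a quadratic form $A$ of determinant $-4$ in $x^2,y^2,z^2$. Let $e_1,e_2,e_3$ be the elementary symmetric functions of its principal minors $1-\alpha^2$, $1-\beta^2$, $1-\gamma^2$. Up to the choice of signs, the constraint in \eqref{ciani} reads $e_2-e_3=2e_1+\frac14e_1^2$, which both cubics satisfy. The fibers with $e\ne0,\infty$ are smooth quartics.

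At $e=0$ the fiber is the quadrilateral, and the lengths are the orders of the three minors, each taken twice. They are $(2,2;1,1;1,1)$ for $Z_1$ with $e=t^2$. They are all one for $Z_2$ with $e=t^3$.

At infinity put $e=t^{-2}$. For $Z_1$, rescale so that $A$ has diagonal $(t,t,1)$ and determinant $-4t^2$. The other entries are then units, and the fiber is the quadrilateral with lengths $(1,1;2,2;2,2)$. So $\sum\varepsilon=0$. For $Z_2$, rescale to diagonal $(1,1,t)$ and determinant $-4t$. The fiber is a conic and two lines with five nodes of thickness one, so $\varepsilon=\frac12$ by \eqref{ladder}. Allowing for ramification, $\sum\varepsilon$ is proportional to $-\frac13\cdot\frac34+\frac12\cdot\frac12=0$.

In \eqref{octa}, the cubic is the third polar of $2xy(x^4-y^4)$ at $(1,t)$. The last quartic is the fourth polar of $x^8+14x^4y^4+y^8$, minus $\frac15(y-tx)^4$. So the octahedral group acts on the family. The discriminant has degree $72$ on the projective $t$-line.

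At $t=0$ the fiber is the quadrilateral $4(x^2+3yz)^2+9(z^2-y^2)^2$. At its four nodes with $x\ne0$ the $t$-derivative of \eqref{octa} is non-zero. At the other two the critical value is $\mp\frac{64}3it^2+\cdots$. So the six vertices of the octahedron carry quadrilaterals with lengths $(2,2;1,1;1,1)$, and they account for $48$ zeros of the discriminant.

If $3\theta^2=-1$ and $t^4-6\theta t^2+1=0$, the fiber contains the line $z=\theta(y-tx)$. This gives eight reducible fibers. At each of them the discriminant has order at least three, with equality only for type I. As $48+8\cdot3=72$, equality holds and there are no other singular fibers. Every $\varepsilon$ is zero.
\end{proof}

\section{The potential near the quadrilateral}\label{expansion}

Let a $\nu$-constant family have the quadrilateral as its fiber at $t=0$. Write this fiber as $F_0=x_0x_1x_2x_3$ with $\sum x_k=0$. The edge $kl$ is the node $x_k=x_l=0$, and $i,j$ denote the other two indices. Then $\tau_{kl}(x^2)=-x_ix_j$. By Lemma~\ref{extends}, $\Phi$ is the sum of a quadratic polynomial in $\tau$, with Hessian $W_0$, and a power series $\Psi(q)$ without constant term.

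\subsection{The power series}
By \eqref{pde}, $\Psi$ is determined by $F$ and is invariant under $S_4$. The $q_e$ are smoothing parameters over $\mathbb Z$, and the normalized differentials form an integral basis \cite{ich}. So $\Psi$ has rational coefficients, and those of the $q_e$ equal $\pm1$. Changing the signs of all $q_e$ if necessary, we take them to be $1$.

\begin{lem}\label{coeff}
Restricted to two adjacent edges, $\Psi=\Li(q_e)+\Li(q_f)-\Li(q_eq_f)$. The coefficients of $q_eq_{\bar e}$ and $q_e^2q_{\bar e}$ are $1$. A product of three distinct $q_e$ has coefficient $2$ for a star, $-2$ for a path, and $0$ for a triangle.
\end{lem}

\begin{proof}
Put $D_k=\partial_{ki}-\partial_{kj}$ and $D_l=\partial_{li}-\partial_{lj}$, where $\partial_e=q_e\partial/\partial q_e$. On $q_{kl}=0$ the tangent cone of $F$ at the node is $-x_kx_l+(x_lD_k+x_kD_l)^2\Psi$. Its discriminant is constant, because the residues are. So
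\begin{equation}\label{ma}
D_kD_l\Psi=(D_kD_l\Psi)^2-D_k^2\Psi\cdot D_l^2\Psi\qquad\text{on }q_{kl}=0 .
\end{equation}
Treat $q_{ij}$ as a parameter and write $\partial=\partial_{ij}$. Let $\Psi^0$ be the constant term and $\psi$ the coefficient of $q_{ki}$. By \eqref{ma}, the coefficients of $q_{ki}q_{lj}$ and $q_{ki}q_{li}$ are $\psi^2$ and $-\psi^2$. In \eqref{ma} for the edge $kj$, the coefficients of $q_{ki}$ and of $q_{ki}q_{lj}$ give $\partial\psi=-\psi\,\partial^2\Psi^0$ and then $\partial^2\psi=\partial\psi$. Hence $\psi=1-q_{ij}$ and $\Psi^0=\Li(q_{ij})$. This settles stars and paths.

For two edges, \eqref{ma} determines all mixed coefficients recursively, and the stated values satisfy it. The triangle coefficient $c_\triangle$ is found in Section~\ref{six}, before it is used.
\end{proof}

\subsection{The quadratic form}
Write $\tau_{kl}=\ell_{kl}(u_\pi+\phi_k+\phi_l)$, where $\pi$ is the pair containing $kl$ and $\sum\phi_k=0$. Let $\pi',\pi''$ be the other two pairs. We claim that
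\begin{equation}\label{W0}
T\,W_0(\tau,\tau)=\sum_\pi\sigma_\pi(u_{\pi'}-u_{\pi''})^2-\sum_{kl}\rho_{kl}(\phi_k-\phi_l)^2 .
\end{equation}
With $y_e=\rho_e\tau_e$, the right side is $\sum\rho_{kl}(y_{jl}-y_{jk})(y_{ik}-y_{il})$. At $\tau=x^2$, each of the twelve paths and four stars contributes $F_0\prod\rho_e$ to it. It also has $N$ in its kernel. These two properties characterize $TW_0$.

So the kernel of $W_0$ is exactly $\mathbb CN$, and we can invert $W_0$. Let $w=(w_e)$ satisfy $\sum\ell_ew_e=0$. Put $b_\pi=\sum_{e\in\pi}\ell_ew_e$ and $j_k=\sum_{e\ni k}\ell_ew_e$, and solve $\sum_l\rho_{kl}(\phi_k-\phi_l)=Tj_k$. Then $W_0\delta=-w$ has the solution
\begin{equation}\label{inverse}
\delta_{kl}=\ell_{kl}\Bigl(\phi_k+\phi_l-\frac{\sigma_\pi b_\pi}s\Bigr),\qquad\text{and}\qquad
H(w):=\sum w_e\delta_e=\sum j_k\phi_k-\frac1s\sum\sigma_\pi b_\pi^2 .
\end{equation}
By Kirchhoff's theorem, $\sum j_k\phi_k$ is a sum over the pairs of edges $\{e,f\}$. The term of a pair is $\rho_e\rho_f$ times the square of the sum of the $j_k$ over one component of the spanning forest $\{e,f\}$.

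\subsection{Leading coefficients}
Normalize $t$ so that $\min\ell_e=1$, allowing fractional powers. Write $q_e=a_et^{\ell_e}e^{\delta_e(t)}$ with $\delta(0)=0$.

\begin{lem}\label{roots}
The function $\nu$ is torsion on the family. After rescaling $t$, the $a_e$ are roots of unity. The pair $(\ell,a)$ determines the image of the family in $\overline\mm_3$.
\end{lem}

\begin{proof}
The fixed part of the variation is pure of odd weight, and it embeds in the limit mixed Hodge structure, which is of Tate type. So it is zero, and $\nu$ is torsion by \cite[Theorem~1.4(3)]{deng}.

Thus $c$ is rational. Up to a common factor, the changes of $\Phi$ under monodromy are then rational polynomials in $\tau/2\pi i$. Hence so is the polynomial part of $\Phi$, apart from its constant term. Letting $t\to0$ in $d\Phi=0$ shows that the branch is asymptotic to the critical locus of this polynomial. That locus is a rational line in the direction $N$, which gives the second claim.

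We now have
\begin{equation}\label{critical}
\Phi=\tfrac12W_0(\delta,\delta)+\Psi(q),
\end{equation}
and $d\Phi=0$ determines $\delta$ modulo $N$ by the implicit function theorem.
\end{proof}

The critical value of \eqref{critical} must vanish for all $t$. Let $S$ be the set of edges of length one, and let $\mathbf a$ be the restriction of $a$ to $S$, extended by zero. The coefficients of $t$ and $t^2$ give
\begin{equation}\label{second}
\sum_{e\in S}a_e=0,\qquad
\Theta(\mathbf a):=\frac32\sum\mathbf a_e^2+4\sum_\pi\mathbf a_e\mathbf a_{\bar e}+H(\mathbf a)=-2\sum_{\ell_e=2}a_e .
\end{equation}
These identities persist under Galois conjugation.

Let $\delta^1$ be the solution \eqref{inverse} for $w=\mathbf a$. If all lengths are integers, substitute $\delta=t\delta^1$. Let $\kappa_n$ be the coefficient of $t^n$ in $\Psi$, and let $w^2_e$ be the coefficient of $t^2$ in $\partial_e\Psi$. The next two equations are then
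\begin{equation}\label{higher}
\kappa_3=0,\qquad\kappa_4+\tfrac12H(w^2)=0 .
\end{equation}

If some length is not an integer, let $m$ be the least such, and let $\mathbf a'$ be the restriction of $a$ to the edges of length $m$. The coefficient of $t^m$ gives $\sum\mathbf a'_e=0$. So \emph{the least non-integral length occurs at least twice}. The first term of the critical value that is quadratic in $\mathbf a'$ is $\frac12\Theta(\mathbf a')t^{2m}$.

\section{Branches at the quadrilateral}\label{branches}

We list the edges in the order $(01,23;02,13;03,12)$ and put $\omega=e^{2\pi i/3}$. Relations among roots of unity at a cusp are used in a similar way in McMullen's work on Teichm\"uller curves \cite{mcm}.

\begin{prop}\label{table}
Assume that $\varepsilon\le0$, that is, $9s\ge\sum\ell_e$. Up to $S_4$ and rescaling of $t$, the pair $(\ell,a)$ is one of the following.
\[
\begin{array}{c|c|c|l}
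 &\ell&a&\\ \hline
1&(1,1;2,2;2,2)&(1,-1;-1,-1;-1,-1)&\\
2&(2,2;1,1;1,1)&(1,1;1,1;-1,-1)&\\
3&(1,1;1,1;1,1)&(1,1;\omega,\omega;\omega^2,\omega^2)&\\
4&(2,2;1,1;1,1)&(\xi,-\xi;1,-1;i,-i)&\text{only one of }\xi=\pm i\\
5&(1,2;1,2;2,2)&(1,-1;-1,-1;\zeta,-\zeta)&\zeta=e^{\pm\pi i/3}\\
6&(1,2;1,3;1,1)&(1,\zeta^2;\zeta,*;-1,-\zeta)&\zeta=e^{\pm\pi i/3}
\end{array}
\]
The entry $*$ is determined by the others.
\end{prop}

We prove this according to the size of $S$. All values of $\Theta=\Theta(\mathbf a)$ and $\delta^1$ below come from \eqref{inverse}, and all $\kappa_n$ from Lemma~\ref{coeff}. A vanishing sum of three roots of unity is a multiple of $1+\omega+\omega^2$, and one of four consists of two antipodal pairs.

\subsection{Six edges}\label{six}
Here $\Theta=0$ reads $17\sum a_e^2=56\sum a_ea_{\bar e}$. An algebraic integer divisible by $17$, all of whose conjugates have modulus at most three, is zero. So $\sum a_ea_{\bar e}=0$. Together with $\sum a_e=0$, this lets us take $a=\omega^kx$ on a star and $a=\omega^kx^{-1}$ on the opposite edges. We have $\delta_e^1=\frac43a_e-\frac{20}3a_{\bar e}$, and
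\[ \kappa_3=11x^3-13x-7x^{-1}+9x^{-3}+c_\triangle(3x+x^{-3}). \]
The branch of $Z_2$ falls under this case, and its automorphisms force $q_e=q_{\bar e}$. So $x=\pm1$ is a solution, and $c_\triangle=0$. Then $x^3\kappa_3=(x^2-1)^2(11x^2+9)$, which gives row~3.

\subsection{Five edges}
The remaining length $m=\ell_{01}$ is an integer. As $s=\frac{2m+1}{2m+2}$, we get $m=2$. Take $a_{23}=1$. Put $u=a_{02}-a_{13}$, $u'=a_{03}-a_{12}$ and $\beta=2(a_{02}+a_{13})+1$. Then
\[ H(\mathbf a)=\tfrac72(u^2+u'^2)+uu'-\tfrac65\beta^2 . \]
So $\sqrt5$ divides $\beta$, and $a_{02}+a_{13}\equiv2\bmod\sqrt5$. Comparing with the complex conjugate gives $a_{02}a_{13}=1$, and then $a_{02}^5=1$. The same holds for the other pair, so $\mathbf a$ consists of the five fifth roots of unity. Then $\Theta=-\frac{31}2\pm\sqrt5$, which is impossible.

\subsection{Four edges forming a cycle}
Put $m=\ell_{01}$ and $m'=\ell_{23}$. Then $s=1-\frac1{(1+m)(1+m')}$, so $m+m'<5$. It follows that $m=m'$, and then $\varepsilon\le0$ gives $m\le2$. Put $p=1/m$.

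If $\mathbf a=(0,0;1,-\zeta;-1,\zeta)$, then
\[ \Theta/\zeta=(7+4p-4/s)(\zeta+\zeta^{-1})+8p+8/s\ge16/s-14\ge4 . \]
By \eqref{second} equality holds throughout, which gives row~2.

If $\mathbf a=(0,0;1,-1;\zeta,-\zeta)$, then $\Theta=(7+8p)(1+\zeta^2)$. This must vanish; for $m=2$ the reason is that it is divisible by $11$. So we may take $\zeta=i$, and $a_{01}=-a_{23}=\xi$. The terms cubic in $\mathbf a$ vanish, because $(01)(23)$ changes the sign of $\mathbf a$.

If $m<2$, the coefficient of $t^{2m}$ is $(2(m+1)^2-\frac12)\xi^2\neq0$. So $m=2$, and \eqref{higher} has the form $\frac{35}2\xi^2+8i\xi+\kappa=0$. Here $\kappa$ is a fixed rational number, since $(02)(13)$ conjugates $\mathbf a$. The two solutions for $\xi/i$ have sum $-\frac{16}{35}$. So at most one of them is a root of unity, and it is real. This gives row~4.

\subsection{Four edges containing a triangle}
Let $S=\{01,02,03,12\}$, $p=\rho_{13}$ and $p'=\rho_{23}$. Then
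\[ s=\frac{5+3(p+p')+pp'}{3+5(p+p')+3pp'} . \]
With $n=\ell_{13}+\ell_{23}$ we have $s\le\frac{(5n+2)(n+2)}{(3n+2)(n+6)}$, so $\varepsilon\le0$ forces $n<6$. Hence the two lengths are $(2,2)$, $(2,3)$ or $(3,2)$, and then $s\le1$, or they are equal and non-integral.

If $\mathbf a=(1,0;-1,0;\zeta,-\zeta)$, then
\[ \Theta=5+3(p+p')-\frac{2+p+p'}s+4(p-p')\zeta+\bigl((3+p)(3+p')-1\bigr)\zeta^2 . \]
So $|\Theta|\ge3+(2+p+p')/s-4|p-p'|>4$, which is impossible.

Otherwise we may take $\mathbf a=(1,0;\zeta,0;-1,-\zeta)$, and
\[ \Theta=8+3p'-\frac{3+p'}s-4\Bigl(p'+\frac1s\Bigr)\zeta+\Bigl(5+2p+(3+p)\Bigl(p'-\frac1s\Bigr)\Bigr)\zeta^2 . \]
There are four possibilities.
\begin{itemize}
\item For equal non-integral lengths we need $\Theta=0$. The outer coefficients differ, so $\zeta=\pm1$. But then $\Theta\ge(7-3p-p^2+p^3)/(1+p)>0$.
\item For $(2,2)$ we get $\Theta=\frac{19}2-2\zeta+\frac{31}4\zeta^2-\frac{35}{66}(7+8\zeta+7\zeta^2)$. So $33$ divides $7+8\zeta+7\zeta^2$, which is impossible.
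\item For $(2,3)$ we get $3\Theta=17-16\zeta+11\zeta^2$. So $3$ divides $1+\zeta+\zeta^2$, and $\zeta^3=1$. But then $|\Theta|\neq2$.
\item For $(3,2)$ we get $\Theta=6-6\zeta+4\zeta^2$. The equation $|\Theta|=2$ gives $\operatorname{Re}\zeta\in\{\frac12,\frac34\}$, so $\zeta=e^{\pm\pi i/3}$ and $a_{23}=\zeta^2$. The equation $\kappa_3=0$ determines $a_{13}$. This gives row~6.
\end{itemize}

\subsection{Three edges}
We show that this case does not occur.

Let $S$ be a triangle or a star, with $a=\omega^k$ on the $k$-th edge. Let $p_k$ be the value of $\rho$ on the opposite edge, and put $p_{k+3}=p_k$. Then $\Theta=\sum\gamma_k\omega^{2k}$, where $\gamma_k=p_{k+1}p_{k+2}-p_k/s$ for the triangle and $\gamma_k=(3-1/s)p_k$ for the star. By \eqref{second}, the differences of the $\gamma_k$ are even integers.

For the triangle, with $m$ the largest length, these differences are at most $(1-\frac1m)(1+\frac9{5+m})<2$. For the star,
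\[ 3-\frac1s=\frac{8+4\sum p_k}{3+2\sum p_k+\sum p_kp_{k+1}} . \]
A difference of at least two forces $x=\max p_k>\frac34$. The length $1/x$ is then non-integral and occurs twice, which gives $8x+8x^2\ge6+8x+2x^2$. This is false. So in both cases the $p_k$ have a common value $p$.

Then $\delta^1=wa$ on $S$, where $w=\frac{2p^2(3+p)}{3(1+p)}$ for the triangle and $w=\frac{2(1+3p)}{3(1+p)}$ for the star. The edges of $S$ contribute
\[ \tfrac13+c+\tfrac92w+\tfrac32w^2>0 \]
to the coefficient of $t^3$, with $c=0$ or $c=2$ respectively. The other edges can contribute only if $1/p\in\{\frac32,2,3\}$.
\begin{itemize}
\item For $1/p=\frac32$ they contribute a multiple of $\sum\mathbf a_e'^2$, which is zero.
\item For $1/p=3$ they contribute an algebraic integer. But $w=\frac5{27}$ or $w=1$, so the displayed number is not an integer.
\item For $1/p=2$ their contribution has $3$-adic valuation at least $-1$, since $9\delta^1$ is $3$-integral and $3$ divides $\sum a_ea_{\bar e}$. But $w=\frac7{18}$ or $w=\frac{10}9$, so the displayed number has valuation $-3$.
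\end{itemize}

Let $S$ be a path, with $\mathbf a=(\omega,\omega^2;1,0;0,0)$. Put $r=\rho_{13}$, $p=\rho_{03}$ and $p'=\rho_{12}$. Then $\Theta=(3+r)(\omega^2p+\omega p'-1/s)\ne0$. So one of the remaining lengths is two, and the other two are integral or equal. Hence $|p-p'|\le\frac12$. As $(3+r)(p-p')$ is an even integer, $p=p'$.

If $p\ne\frac12$, then $r=\frac12$ and $\Theta=-2$. But $1/s=\frac{(1+p)(5+7p)}{6+14p}>\frac47$, so $\Theta<-2$. If $p=\frac12$, then $r\le\frac12$ and $-\Theta=\frac{(3+r)(25+27r)}{4(5+3r)}$ lies strictly between two and six. It equals four only for irrational $r$.

\subsection{Two edges}
Let $k$ be the number of edges of length two. If $S=\{01,23\}$, then $\Theta=3+2(\sigma_2+\sigma_3)+\sigma_2\sigma_3>3+k$. By \eqref{second} we get $k=4$ and $\Theta=8$, which gives row~1.

Now let $a_{01}=1$ and $a_{02}=-1$. Put $r=\rho_{03}$, $y=\rho_{12}$, $P=2+\rho_{13}+\rho_{23}$ and $\Delta=\rho_{13}-\rho_{23}$. Then
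\[ \Theta+1=\frac{P^2(1+r)^2+4Py}{\frac14(P^2-\Delta^2)+P(r+y)}>4 . \]
So $\Theta$ is an even integer with $4\le\Theta\le2k$. If $k\ge3$, all lengths are integers and the fraction is less than seven. Hence $\Theta=4$ in all cases, that is,
\begin{equation}\label{y}
y=P\bigl(r^2+2r-\tfrac14\bigr)-5r+\frac{5\Delta^2}{4P}.
\end{equation}

Suppose that two of the four remaining lengths are two and the others both equal $1/x$. Up to symmetry the latter sit at $\{13,23\}$, $\{03,12\}$, $\{23,12\}$ or $\{23,03\}$. Equation \eqref{y} becomes, respectively, $2x=1$, $4x^2=1$, $\Delta=0$ or $(x^2+\frac72x)^2=3x+\frac52$. In each case $x=\frac12$ is the only positive solution.

So all lengths are integers, and $5\Delta^2/4P\le\frac5{16}(3-P)$. The right side of \eqref{y} is then negative for $r\le\frac13$, so $r=\frac12$. If $P<3$, then $y<\frac12$, so we may take $\ell_{13}=2$ and $\ell_{23}=n-2\ge3$. Then $1/y=8-144n/(5n^2+16)$. This is not an integer, because $5n^2+16$ does not divide $2304$ for $n\ge5$. So all four lengths equal two.

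Now $\delta^1=(\frac12,-6;-\frac12,6;0,0)$ and $\kappa_3=4(a_{13}-a_{23})$. Write $a_{13}=a_{23}=\xi$, $a_{03}=\zeta$ and $a_{12}=\zeta'$. By \eqref{second}, $2+2\xi+\zeta+\zeta'=0$. So all conjugates of $1+\xi$ have modulus at most one, and $\xi\in\{-1,\omega,\omega^2\}$. We find
\begin{align*}
\kappa_4&=\tfrac12+18\xi-3\zeta-\zeta'-\tfrac12\xi^2+\tfrac14(\zeta^2+\zeta'^2)-2\xi(\zeta+\zeta')+\zeta\zeta',\\
H(w^2)&=\tfrac58(3j_0^2+2j_0j_3+5j_3^2)-\tfrac{70}3(1+\xi)^2,
\end{align*}
where $j_0=4+2\zeta$ and $j_3=4\xi+2\zeta$. Only the last term has a denominator three, so \eqref{higher} forces $\xi=-1$. Then $\zeta'=-\zeta$, and \eqref{higher} reads $12(1-\zeta+\zeta^2)=0$. This gives row~5 and completes the proof of Proposition~\ref{table}.

\section{Proof of Theorems~\ref{main} and~\ref{torsion}}\label{proofs}

Let $Z$ be as in Theorem~\ref{main}, and suppose first that it is a curve. If its closure misses the quadrilateral, Proposition~\ref{noquad} gives (a) or (b).

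Otherwise, by Proposition~\ref{sum} and Lemma~\ref{positive}, some branch at the quadrilateral has $\varepsilon\le0$. This branch appears in Proposition~\ref{table}, and it determines $Z$ by Lemma~\ref{roots}. By Section~\ref{sporadic}, row~1 belongs to $Z_1$ and row~3 to $Z_2$. Both $Z_1$ and $Z_3$ have a branch with lengths $(2,2;1,1;1,1)$. They are distinct curves, since only $Z_3$ has fibers of type I. So they account for rows 2 and 4, and we obtain (c) or (d).

If $\dim Z\ge2$, then a general point of $Z$ lies on infinitely many irreducible curves in $Z$ whose closures miss the quadrilateral. Only finitely many of these are Picard pencils, so the point lies in $\dd$. The converse statements follow from Proposition~\ref{examples} and Lemma~\ref{roots}. This proves Theorem~\ref{main}.

The invariant $I_3$ vanishes on $\dd$ and on Picard curves, but not at the quadrilateral. So the curves in (c) and (d) do not fall under (a) or (b). The function $\nu$ is torsion on them by Lemma~\ref{roots}, and on $\dd$ by \cite{deng}. This gives parts (1) and (2) of Theorem~\ref{torsion}. For part (3), spread out the rational equivalence over the $\overline{\mathbb Q}$-Zariski closure of the moduli point. That closure has positive dimension, and $\nu$ is torsion on it. \qed

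\end{document}
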